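# Interchange graphs of (0,1)-matrices are robustly Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be the interchange graph of a class of $(0,1)$-matrices with fixed margins, with minimum degree $\delta$ and clique number $\omega$. Baggett and Yan proved that $G$ is Hamilton-connected, or Hamilton-laceable if it is bipartite. We show that this property survives damage proportional to $\delta$. After any $f$ vertices and edges are deleted, any $k$ pairs of terminals can be joined by disjoint paths covering the rest of $G$, provided that $f+k\le c\delta$ and that the colors balance when $G$ is bipartite. For $\omega\le\varepsilon\delta$ we obtain exact thresholds: a non-bipartite $G$ stays Hamilton-connected after any $\delta-3$ deletions, and for $k\ge2$ the paths exist whenever $f+2k\le\delta+1$. Here $c$ and $\varepsilon$ are absolute constants. The proof uses rotations to drive the ends of a few paths into a clique or a prism.

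*Keywords:* interchange graph, (0,1)-matrix, Hamilton-connected, fault tolerance, disjoint path cover.

## 1. Introduction

Write $\mathcal A(R,S)$ for the class of $m\times n$ $(0,1)$-matrices with row sums $R=(r_a)$ and column sums $S=(s_x)$. An **interchange** complements a $2\times2$ checkerboard submatrix. The **interchange graph** $G=G(R,S)$ joins two matrices of the class that differ by one interchange. Ryser [17] showed that $G$ is connected, and Brualdi [4, Problem 3.7] asked whether it is Hamiltonian. The answer is known in a strong form.

**Theorem A** (Baggett–Yan [3]). *In an interchange graph, any two vertices are the ends of a Hamilton path, provided that they have opposite colors if the graph is bipartite.*

Baggett [2] extended this to the realization graphs of all degree sequences. Hladík and Fink [8] independently treated Hamilton paths with one prescribed end.

These results concern one path in an intact graph. Work on several paths, or on damaged graphs, has dealt with special margins. The hypercube $Q_n$ remains Hamilton-laceable after $n-2$ edges are deleted [19], and it has covers by about $n/2$ paths with prescribed ends [7]. Coleman et al. [6] obtain $n-1$ paths in the complete transposition graph on $n$ symbols, and Baggett and Yan deduce covers by two paths in all bipartite interchange graphs. Lü and Liu [11] prove that the Johnson graph $J(n,j)$ stays Hamilton-connected after the deletion of $j(n-j)-3$ edges, or of $n-2$ vertices.

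We treat arbitrary margins. An **$(f,k)$-demand** consists of a set $F$ of $f$ vertices and edges, the **faults**, and $k\ge1$ pairs of **terminals**, which are $2k$ distinct vertices of $G-F$. A **cover** is a family of $k$ disjoint paths of $G-F$ that join these pairs and contain every vertex of $G-F$. If $G$ is bipartite, with coloring $\chi=\pm1$, a cover can exist only if
$$2\sum_{v\in V(G-F)}\chi(v)=\sum_{v\text{ terminal}}\chi(v).$$
A demand is **admissible** if this holds or if $G$ is non-bipartite. Let $\delta$ and $\omega$ be the minimum degree and the clique number of $G$.

**Theorem 1.1.** *There is an absolute constant $c>0$ such that, for all $R$ and $S$, every admissible $(f,k)$-demand in $G(R,S)$ with $f+k\le c\delta$ has a cover.*

This is optimal up to the value of $c$, since $\delta$ faults can isolate a vertex. We obtain exact thresholds unless some clique has order comparable to $\delta$.

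**Theorem 1.2.** *There is an absolute constant $\varepsilon>0$ such that, if $\omega\le\varepsilon\delta$, an admissible $(f,k)$-demand has a cover in each of the following cases:*

1. *$k=1$, $G$ is non-bipartite, and $f\le\delta-3$;*
2. *$k=1$, $G$ is bipartite, and $f\le\delta-2$;*
3. *$k\ge2$ and $f+2k\le\delta+1$.*

Bounds 1 and 2 are best possible for every such $G$, and so is bound 3 when $G$ is non-bipartite. To see this, delete edges at a vertex $z$ of degree $\delta$. In case 1, leave two edges and make their other ends the terminals. In case 2, leave one edge and take terminals other than $z$. In case 3, make $z$ a terminal and put the $2k-2$ terminals of the other pairs on all its remaining neighbors.

Since $\omega\le\max(m,n)$ by Lemma 2.1, Theorem 1.2 applies whenever $\delta\ge\max(m,n)/\varepsilon$. This includes all large nontrivial square classes with constant line sums, where $\delta\ge n^2/4$. The theorem also applies to all bipartite classes of large degree, and to $J(n,j)$ once $j$ and $n-j$ exceed a constant. For those Johnson graphs it raises the number of vertex faults in [11] from $n-2$ to the optimal $j(n-j)-3$.

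**Outline.** Section 2 collects local facts. Section 3 sets up a reduction that moves a demand into a subgraph called the hub. It combines the fibers of [3] with Pósa's rotations [15]. Section 4 takes a clique as the hub. For classes with small cliques, Section 5 proves a linkage theorem and Section 6 finds a prism to serve as the hub. Section 7 completes the proofs.

## 2. Preliminaries

We identify a row with its support and an interchange $Z$ with its four cells. The result of applying $Z$ to $A$ is $A+Z$. A **line** is a row or a column, and it is **constant** if it is the same throughout the class. Every statement about rows has a transposed form.

A non-bipartite interchange graph contains a triangle [5, Thm. 6.3.4; 3, Lemma 2.1]. A Cartesian product of two interchange graphs is an interchange graph: place the two blocks on the diagonal, with ones on one side and zeros on the other.

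### 2.1 Interchanges

**Lemma 2.1.**

(a) *Two interchanges at $A$ give adjacent matrices exactly when they share two cells. At most $\omega$ interchanges at $A$ contain two given cells. Up to transposition, a clique of order $t\ge3$ changes only two rows, which are non-nested and differ in at least $t$ columns.*

(b) *Two distinct vertices have at most $36$ common neighbors if they are non-adjacent, and at most $6\omega$ if they are adjacent.*

(c) *Let $Z=\{a,c\}\times\{x,z\}$ and $Z'=\{a,c'\}\times\{x,z'\}$ be interchanges at $A$ sharing only $(a,x)$. If $A_{cz'}=A_{c'z'}$, then $A+\{a,c\}\times\{x,z'\}$ is a common neighbor of $A+Z$ and $A+Z'$. Otherwise a common neighbor is obtained by complementing the six cells $(a,x),(a,z),(c,z),(c,z'),(c',z'),(c',x)$. Exchanging $Z$ and $Z'$ gives a second common neighbor.*

(d) *At every matrix, every non-constant line meets some interchange.*

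(e) *If $G$ is non-bipartite, every vertex lies in a triangle.*

*Proof.* The first two claims of (a), and part (c), are direct checks. At a vertex of a clique, the interchanges to the other vertices pairwise share two cells. So they all use the same two rows or all use the same two columns. In the first case their column pairs are pairwise intersecting edges of a bipartite graph, and hence form a star.

For (b), two interchanges leading from a common neighbor to non-adjacent matrices share at most one cell. They therefore use only lines in which the two matrices differ, and these are at most four rows and four columns. The adjacent case follows from (a).

For (d), suppose that no interchange at $A$ meets row $a$, and let $I$ be the set of rows containing $a$. The other rows are contained in $a$. Thus $A$ is $1$ on $I\times a$ and $0$ on the complementary block. The margins determine the difference between the sums of these two blocks, so every matrix of the class is $1$ on $I\times a$. Hence $a$ is constant.

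For (e), an interchange lying in no triangle swaps two whole rows of equal sum, and also two whole columns of equal sum. Such a swap is an automorphism of $G$. So if one vertex lies in no triangle, the same holds for its neighbors, and then for all vertices. $\square$

### 2.2 Fibers and moves

Choose a **pivot** row $a$. A **restricted class** is obtained from a class by prescribing at most one entry of $a$. The columns without a prescribed entry are **open**. The **pattern** of a matrix is the set of open columns in row $a$. The matrices with a given pattern form a **fiber**, which is again a class. Interchanges avoiding $a$ are **inner**, and the others are **moves**.

Suppose that $x\in a$ and $y\notin a$ are open. Let $n_{01}$ and $n_{10}$ count the other rows with entries $(0,1)$ and $(1,0)$ in columns $x,y$. There are $n_{01}$ moves from $x$ to $y$ and $n_{01}n_{10}$ inner interchanges on these columns, and
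$$n_{01}=n_{10}+s_y-s_x+1.\tag{2.1}$$
Call these moves **up**, **level** or **down** according as $s_y>s_x$, $s_y=s_x$ or $s_y<s_x$. Up and level moves always exist. The moves with $n_{10}\ge1$ include all down moves, and there are at most as many of them as there are inner interchanges.

The patterns are the bases of a matroid. This is [3, Lemma 5.3], whose proof from the Gale–Ryser theorem applies to every class; prescribing an entry takes a minor. A matroid base graph has a Hamilton path from every vertex [13]. The next lemma comes from [3, §5].

**Lemma 2.2.** *Given a path in the base graph and a matrix in its first fiber, there is a path from that matrix which covers the corresponding fibers one after another.*

*Proof.* Let $I$ be the set of matrices in one fiber that have a move to the next fiber, say from $x$ to $y$. It is nonempty, since one of the two directions is up or level.

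If $I$ is not the whole fiber, some edge $MM'$ of the fiber has $M\notin I$ and $M'\in I$. Its interchange turns two rows with entries $(1,1),(0,0)$ in columns $x,y$ into rows with entries $(1,0),(0,1)$. Interchanging the latter gives $M''\in I$, and $MM'M''$ is a triangle. In either case Theorem A gives a Hamilton path of the fiber from any start to a vertex of $I$. $\square$

### 2.3 Splicing

Suppose that we have built some disjoint paths in $G-F$, each containing at most one terminal, and that only as an end. To **splice** them, delete all their vertices except the non-terminal ends. Replace each terminal on a path by the other end of that path. Insert the remaining paths one after another between the terminals of the first pair, so that their ends become new terminals.

A cover of the new demand gives a cover of the old one. Splicing preserves admissibility, because twice the color sum of a path equals the color sum of its two ends.

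## 3. The reduction

A **layering** with **hub** $H$ is an ordered partition $L_1,\dots,L_s$ of the vertices outside $H$. We regard $H$ as coming after all the layers. A **forward** neighbor of a vertex is one in a later layer or in $H$. The layering

- has **width** $d$ if every vertex outside $H$ has a forward neighbor, and has at least $d$ neighbors that are forward or in its own layer;
- has **$q$ threads** if the vertices outside $H$ split into $q$ paths, each visiting the layers in monotone order;
- is **strict** if, for every edge $vw$ inside a layer, $w$ has a forward neighbor not adjacent to $v$.

A layering can be continued by a layering of its hub.

### 3.1 Peeling a row

A pattern is **top** if it consists of open columns with the largest sums, ties being broken arbitrarily.

**Lemma 3.1.** *Let $\mathcal C$ be a restricted class and $\mathcal C^*$ the fiber of a top pattern. Then $\mathcal C$ has a strict layering with hub $\mathcal C^*$ and width $\min(\delta(\mathcal C)/2,\delta(\mathcal C^*))$. The layers are unions of fibers, and a single thread covers these fibers one at a time. If no entry is prescribed and $\mathcal C\ne\mathcal C^*$, the thread can start in the last layer at a neighbor of any given $z\in\mathcal C^*$.*

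*Proof.* Order the open columns by decreasing sum. By the greedy algorithm, one pattern minimizes $|p\cap[t]|$ for all $t$ at once. By (2.1), patterns are closed under moving an element to the left. So they are exactly the sets of the right size that satisfy certain inequalities $|p\cap[t]|\ge b_t$. Consequently, fixing $|p\cap[t]|$ for some values of $t$ gives the base family of a direct sum of matroids.

Let $p_0$ be the top pattern. At most one class $C$ of open columns of equal sum is **split** by $p_0$; put $C=\emptyset$ if there is none. Let $I=p_0\setminus C$ and $J=p_0\cup C$. The layers, in order, are:

1. the sets $\{|p\setminus J|=t\}$, for decreasing $t\ge1$;
2. the sets $\{p\subseteq J,\ |I\setminus p|=t\}$, for decreasing $t\ge1$;
3. the fibers of the other top patterns, taken singly along a Hamilton path of their Johnson graph that ends at $p_0$.

In a layer of type 1 or 2, some up move goes forward. Only down moves can go backward, and they are at most half of all interchanges. A layer of type 3 is isomorphic to $\mathcal C^*$, and each of its vertices has a level move to the next fiber. This gives the width.

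For strictness, consider such a forward move at $w$, from $x$ to $y$. Suppose that $n_{01}\ge2$, as is always the case for an up move. Two of these moves form a triangle with $w$. By Lemma 2.1(a), any vertex adjacent to the whole triangle is obtained by a third move from $x$ to $y$, so it is forward. If $n_{01}=1$, the layer is a single fiber, and $w$ is the only neighbor of the target in it.

We build the thread backward from the hub. The patterns of each layer form a matroid base graph, which can be traversed from any start. A base that does not maximize a linear function has an exchange that increases it. Applied to $|I\setminus p|$ among the patterns inside $J$, and then to $|p\setminus J|$, this shows that we can always step into the preceding layer. Lemma 2.2 lifts the resulting path of patterns.

If $C\ne\emptyset$, the first step from $z$ is a level move, which exists. If $C=\emptyset$, take any move at $z$, using Lemma 2.1(d). It leads to the last layer. $\square$

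We call the passage from $\mathcal C$ to $\mathcal C^*$ **peeling** the pivot.

### 3.2 Rotations

Fix a layering with $q$ threads, a set $O$ of deleted vertices, and a set $T$ of terminals outside $O$. A **system** is a family of disjoint paths in $G-O$ covering all vertices outside $H\cup O$, such that:

- each terminal outside $H$ is an end of a path, and no path has two terminals;
- each vertex of $H$ on a path is a non-terminal end, called a **port**.

All other ends are **loose**; a one-vertex path counts as having two ends. Deleting $O$ and the edges at $T$ from the threads gives a system with $\ell=O(q+|O|+|T|)$ loose ends. If we eliminate all loose ends, splicing gives a demand in $H-O$.

Let $e$ be a loose end, and let $w\notin O\cup T\cup H$ be a neighbor of $e$ with $ew$ not in the system. To **rotate at $w$**, add $ew$. If this creates a cycle, a vertex of degree three or a path with two terminals, delete an old edge $ww'$. Choose that edge toward $e$ if $e$ and $w$ were on one path. Otherwise choose it toward the terminal of the path of $w$, if there is one.

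The loose end then moves from $e$ to $w'$. It disappears if no deletion was needed, or if $w'$ is a port, which we discard. We can also eliminate $e$ by joining it to an unused non-terminal neighbor in $H-O$, which becomes a port.

We never move a loose end to an earlier layer. Hence, for each $j$, the number of loose ends in $L_1\cup\dots\cup L_j$ plus the number of system edges leaving that set never increases. It stays at most $q+\ell$.

We always work on a loose end $e$ in the first layer $L_i$ that has one. A system edge between different parts of the layering is **live** if its earlier end has index at most $i$ and its later end has index at least $i$. There are at most $2(q+\ell)$ live edges. Let $B$ contain $O$, $T$ and the later ends of all live edges. In particular, $B$ contains all ports.

**Lemma 3.2.** *Either rotations at vertices of $L_i\setminus B$ eliminate $e$ or move it to a later layer, or they can move it to any vertex of a nonempty set $E\subseteq L_i$ with*
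$$|(N(E)\cap L_i)\setminus B|\le3|E|,$$
*without changing any edge that leaves $L_i$. In the second case, any edge from $E$ to a forward neighbor outside $B$ can be used to eliminate $e$ or move it to a later layer.*

*Proof.* No vertex of $L_i\setminus B$ has a system neighbor in an earlier layer. So if the first alternative fails, the set $E$ of positions reachable from $e$ lies in $L_i$.

Suppose that $w\in L_i\setminus B$ is adjacent to $u\in E$, and that neither $w$ nor its original system neighbors lie in $E$. The rotations that bring the end to $u$ do not touch the edges at $w$. One more rotation, at $w$, puts one of its original system neighbors in $E$, a contradiction. This proves the bound.

Finally, a forward neighbor outside $B$ has no system neighbor in $L_1\cup\dots\cup L_i$. We may rotate at it or make it a port. $\square$

We call this last step a **jump**.

## 4. Classes with a large clique

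**Proposition 4.1.** *There is an absolute constant $c_1>0$ such that every $(f,k)$-demand with $f+k\le c_1\omega$ has a cover.*

*Proof.* We may assume that $\omega$ is large. After transposing, some matrix has non-nested rows $a,b$ that differ in at least $\omega$ columns. Peel all the other rows, one at a time.

Each top fiber still contains such a matrix. Indeed, we can reach the top pattern by up and level moves. A move increases $|a\cap b|$ only if it uses one of $a,b$ while the other has entries $(1,0)$. In that case (2.1) gives $n_{01}\ge2$, so another move is available that uses neither row. Thus every class in the chain has at least $\omega$ non-constant columns. By Lemma 2.1(d), it has minimum degree at least $\omega/2$.

The last class is $J(N,j)$, with $N\ge\omega$ and $1\le j\le N/2$. While $j\ge2$, choose an element $x$, make the sets omitting $x$ a layer, and pass to the sets containing $x$. The quantity $N-j\ge\omega/2$ does not change.

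These layers are strict: if $v,w$ are adjacent and $y\in v\cap w$, then $w-y+x$ is not adjacent to $v$. Each layer is a Johnson graph, and every set containing $x$ has a neighbor in it. We end at a clique $H$ with more than $\omega/2$ vertices.

Building the thread outward from $H$, with Lemma 3.1, gives a strict layering of $G$ of width $\omega/4$ with one thread.

Let $O$ be the set of faulty vertices. Remove the faulty edges from the initial system, and include their ends in $B$. Then $|B|=O(f+k)$, and no added edge is faulty.

Suppose that Lemma 3.2 gives a set $E$ whose forward neighbors all lie in $B$. Each vertex of $E$ has at least $\omega/4-|B|$ neighbors in $L_i\setminus B$. By strictness and Lemma 2.1(b), each vertex of $L_i$ has at most $36|B|$ neighbors in $E$. Therefore
$$(\omega/4-|B|)\,|E|\le108\,|B|\,|E|,$$
which is false for small $c_1$. So all loose ends can be eliminated.

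There remains a demand in the clique $H$ with $O(f+k)$ faults and terminals. Join each pair but the last through a new vertex that meets no fault. What is left is Hamilton-connected, because its minimum degree exceeds half its order [14]. $\square$

## 5. Linkages when cliques are small

In this section $\Gamma$ is an interchange graph whose clique number and minimum degree satisfy $\omega\le\varepsilon\delta$. The constant $\varepsilon$ is chosen last, and no implied constant depends on it. In particular $\delta\ge2/\varepsilon$ is large.

Any two vertices have $O(\omega)$ common neighbors. Inclusion–exclusion therefore gives, for fixed $\theta>0$:

$$\text{if }|W|=O(\delta),\text{ only }O(1)\text{ vertices have at least }\theta\delta\text{ neighbors in }W.\tag{5.1}$$

### 5.1 Growth, connectivity and minors

**Lemma 5.1.** *Fix $\theta>0$ and integers $r,t\ge0$. No subgraph of minimum degree at least $\theta\delta$ has all its vertices within distance $r$ of a set $W$ with $|W|\le\delta^t$.*

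*Proof.* Walk $j=4r+t+1$ steps in the subgraph from a fixed vertex $v$. Use only interchanges containing at most one cell in which the current matrix differs from $v$. This excludes $O(\omega)$ steps at each point, so we can fix $D=\lfloor\theta\delta/2\rfloor$ choices at each point. Every line used by such a walk differs, at the end, from the same line of $v$.

Suppose that a walk ends within distance $r$ of $w\in W$. Then $w$ differs from $v$ in $O(1)$ lines, and the walk uses at most $4r$ other lines. A step that introduces none of these other lines has $O(1)$ choices. So $O(D^{4r})$ walks end near $w$. Summing over $W$ gives $D^j=O(\delta^tD^{4r})$, which is false. $\square$

**Lemma 5.2.** *If $|W|=O(\delta)$, there is a set $X$ with $|X|=O(1)$ such that $\Gamma-(W\cup X)$ is connected.*

*Proof.* Let $\theta$ be a small absolute constant. Let $W'$ be any set of size $O(\delta)$, and call a vertex *light* if it has at most $2\theta\delta$ neighbors in $W'$. In Steps 1 and 2, the constants implied in $O(\theta\delta)$ and $O(\theta^2\delta^2)$ are absolute.

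*Step 1: for light $v$, one component $g(v)$ of $\Gamma-W'$ contains all but $O(\theta\delta)$ neighbors of $v$.*

Consider neighbors $v+Z$ and $v+Z'$ in different components. All their common neighbors lie in $W'$. If $Z,Z'$ are disjoint, $v+Z+Z'$ is one of them. Otherwise they share one cell, and Lemma 2.1(c) applies.

So the pair consists of common neighbors either of $v$ and a non-adjacent vertex of $W'$, or of two non-adjacent vertices of $N(v)\cap W'$. There are at most $36^2(|W'|+4\theta^2\delta^2)=O(\theta^2\delta^2)$ such pairs. Since $v$ has at least $\delta/2$ neighbors outside $W'$, the claim follows.

*Step 2: adjacent light vertices $u,v$ have $g(u)=g(v)$.*

Suppose not, and write $v=u+Z_0$ with $Z_0=\{a,b\}\times\{x,y\}$. Let $P$ be the set of other rows whose entries in columns $x,y$ differ. Let $Q$ be the set of other columns whose entries in rows $a,b$ differ. Then $|P|,|Q|\le2\omega$.

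For each $(c,z)\in P\times Q$, exactly one of $u,v$ has an interchange through $(c,z)$ whose other two lines belong to $Z_0$. Call that vertex the *owner* of the cell, and call the resulting neighbor $w_{cz}$.

By Lemma 2.1(c), a neighbor $w\ne v$ of $u$ is one of the $w_{cz}$, or is adjacent to $v$, or has a common neighbor $w'\ne u$ with $v$ that is not adjacent to $u$. The second kind numbers $O(\omega)$. For the third kind, $w\notin g(u)$ or $w'\notin g(v)$, and each $w'$ accounts for at most $36$ vertices $w$. So the third kind numbers $O(\theta\delta)$. The same holds with $u$ and $v$ exchanged.

Call $(c,z)$ *good* if $w_{cz}$ lies in the component $g$ of its owner. Then $u$ and $v$ each own at least $\delta/3$ good cells, and only $O(\theta\delta)$ cells are not good.

Take a good cell $(c,z)$ of $u$ and a good cell $(c',z')$ of $v$. For all but $O(\theta^2\delta^2)$ choices, one of $(c,z')$ and $(c',z)$ is good. This yields two good cells in a common line with different owners. Each such collinear pair arises at most $4\omega$ times, so there are $\Omega(\delta/\varepsilon)>|W'|$ of them.

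Consider one such pair, say $(c,z),(c,z')$. Let $u_c$ be the common neighbor of $u$ and $v$ that changes row $c$. Both $w_{cz}$ and $w_{cz'}$ are neighbors of $u_c$, and they are not adjacent to each other. Their interchanges at $u_c$ are therefore disjoint or share only a cell of row $c$. In the latter case the six-cell alternative of Lemma 2.1(c) holds, because $z'\in Q$.

In both cases $w_{cz}$ and $w_{cz'}$ have a common neighbor that differs from $u$, apart from the lines of $Z_0$, in exactly the lines $c,z,z'$. This neighbor lies in $W'$ and determines the pair. That contradicts the count.

*Conclusion.* Let $X$ be the set of vertices with at least $\theta\delta$ neighbors in $W$; by (5.1), $|X|=O(1)$. With $W'=X$ every vertex is light, so Step 2 and the connectivity of $\Gamma$ show that $\Gamma-X$ is connected. With $W'=W\cup X$ every vertex outside $X$ is light, so $g$ is constant on $\Gamma-X$. $\square$

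**Lemma 5.3.** *If $h=O(\delta)$, then $\Gamma$ has a $K_h$ minor.*

*Proof.* Suppose not, and let $N=|V(\Gamma)|$. By [1], a $K_h$-minor-free graph of order $N'$ has a set of at most $h^{3/2}\sqrt{N'}$ vertices whose removal leaves components of order at most $2N'/3$. Recursive application gives a set $X$ of size $O(N/\delta^2)$ such that every component of $\Gamma-X$ has at most $\delta^7$ vertices.

By Lemma 5.1 with $r=0$, the graph $\Gamma-X$ has at most $\delta N/4$ edges. Hence at least $N/4$ of its vertices have more than $\delta/4>\omega$ neighbors in $X$. For each of these vertices choose two non-adjacent neighbors in $X$, and contract the vertex onto one of them.

By Lemma 2.1(b), this gives a minor on $X$ with at least $N/144$ edges, and so with average degree $\Omega(\delta^2)$. But average degree $O(h\sqrt{\log h})$ already forces a $K_h$ minor [10, 18]. $\square$

### 5.2 Clearing and linking

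A neighbor in $\Gamma-F$ is **spare** if it is not a terminal. A demand is **ample** if $f+k=O(\delta)$ and every vertex of $\Gamma-F$ has at least $\delta/4$ spare neighbors.

In this subsection a terminal may occur up to four times among the pairs, even twice in one pair. Let $W$ be any set of $O(\delta)$ vertices that contains the terminals, the faulty vertices and the ends of the faulty edges of an ample demand.

**Lemma 5.4.** *Fix $0<\eta\le1/10$, and let $X$ be the set of vertices with at least $\eta\delta$ neighbors in $W$. Let $O\supseteq W\cup X$ satisfy $|O\setminus W|=O(1)$. Splicing paths that cover $O\setminus F$ reduces the demand to one in $\Gamma-O$ with a set $U$ of $O(\delta)$ distinct terminals, such that every vertex outside $O$ has at most $3\eta\delta$ neighbors in $O\cup U$.*

*Proof.* Each non-terminal of $O\setminus F$ needs two edges, and each terminal needs one edge per occurrence. First let the $O(1)$ vertices of $X\setminus F$ choose distinct spare neighbors outside $X$. A chosen neighbor inside $O$ needs only one further edge.

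Every remaining need is at a vertex $u$ with at most $\eta\delta+O(1)$ neighbors in $O$. Meet these needs one at a time with new neighbors outside $O$; the edges used are not faulty. Let $U$ be the set of chosen vertices outside $O$.

Call a vertex *saturated* if it has at least $\eta\delta$ neighbors in the current $U$. There are $O(1)$ saturated vertices by (5.1). When choosing for $u$, avoid the neighbors of every saturated vertex other than $u$. This excludes only $O(\omega)$ neighbors of $u$, and it keeps every vertex at no more than $\eta\delta+O(1)$ neighbors in $U$. So a choice is always available. $\square$

**Proposition 5.5.** *The pairs of an ample demand can be joined in $\Gamma-F$ by paths whose interiors are nonempty, pairwise disjoint and free of terminals, and which together contain $W\setminus F$.*

*Proof.* Apply Lemma 5.4 with $\eta=1/10$. It remains to link the new pairs in $\Gamma-O$.

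We use a lemma of Robertson and Seymour [16, §5]. Suppose that a graph has a complete minor with at least $3|U|/2$ branch sets. Suppose also that no separation $(V_1,V_2)$ of order less than $|U|$ has $U\subseteq V_1$ and a branch set inside $V_2\setminus V_1$. Then every pairing of $U$ is linked by disjoint paths.

By Lemma 5.3, $\Gamma-O$ has a complete minor with $2|U|+\delta$ branch sets. Suppose that a forbidden separation exists, and put $\Sigma=V_1\cap V_2$. More than $\delta$ branch sets avoid $\Sigma$, and all of them lie in $V_2\setminus V_1$. Lemma 5.2, applied to $O\cup\Sigma$, then gives $|V_1\setminus V_2|=O(1)$.

Some $u\in U$ lies outside $\Sigma$. It has at least $\delta/2$ neighbors outside $O\cup U$, all in $V_1$. Thus $|\Sigma|\ge|U|+\delta/2-O(1)>|U|$, a contradiction. $\square$

## 6. A prism hub

We return to $G$ and assume that $\omega\le\varepsilon\delta$.

**Lemma 6.1.** *Let $\mathcal C$ be a restricted class inside $G$ whose prescribed entry, if any, is $1$. Put $d=\delta(\mathcal C)$. Then either $\delta(\mathcal C^*)\ge(d-5\omega)/7$, or every matrix of the corresponding unrestricted class has at least $d/16$ interchanges avoiding any two given columns.*

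*Proof.* Let $A\in\mathcal C^*$ have $\iota$ inner interchanges. It has no up move, so $d\le2\iota+\lambda$, where $\lambda$ counts the level moves with $n_{10}=0$. These go from $C_1=C\cap a$ to $C_0=C\setminus a$, where $a$ is the pivot and $C$ is the split class. Put $\mu=\min(|C_0|,|C_1|)$.

Fix $y\in C_0$. A column $x$ with such a move to $y$ differs from $y$ only in row $a$ and one other row $i(x)$. At most $\omega$ columns have the same $i(x)$, and two columns with different $i(x)$ carry an inner interchange. So there are at most $\omega+\iota$ such columns $x$. The same argument works with $x$ fixed.

Hence $\lambda\le\mu(\omega+\iota)$, and also $\lambda\le|C_0||C_1|$. The first alternative follows if $\mu\le5$ or $|C_0||C_1|\le d/2$.

Otherwise let $s$ be the common sum of the columns of $C$. At least $r_a-1+|C_0|$ columns have sum at least $s$, and at most $r_a-|C_1|$ columns have sum greater than $s$. So in every matrix of the unrestricted class, row $a$ has at least $\mu-1$ zeros in columns of sum at least $s$. It also has at least $\mu$ ones in columns of sum at most $s$.

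By (2.1), each column of $C$ therefore carries interchanges with at least $\mu-1$ other columns. Avoiding two columns leaves at least
$$\tfrac12(|C|-2)(\mu-3)\ge|C|\mu/8\ge d/16$$
interchanges. $\square$

**Proposition 6.2.** *There is an absolute constant $c_0>0$ such that $G$ has a layering of width $c_0\delta$ with $O(1)$ threads, whose hub is spanned by a prism $K_2\,\square\,Y$. Here $Y$ is an interchange graph with $\delta(Y)\ge c_0\delta$, and $Y$ is bipartite only if $G$ is.*

*Proof.* Discard the constant lines, and let $a,b$ be the rows of largest and second largest sum. We take three steps.

1. Peel $a$, reaching a class $\mathcal C_1$, and choose a column $y\notin a$.
2. Make the matrices of $\mathcal C_1$ with $y\notin b$ a layer, and let $\mathcal C_2$ consist of the others.
3. Peel $b$ in $\mathcal C_2$, reaching a class $\mathcal Y$.

The layer in step 2 has a thread by Lemma 2.2. Each of its matrices has a forward neighbor, because some row $c\ne a$ contains $y$, and $r_c\le r_b$.

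We claim that $\delta(\mathcal C_1)\le3\delta(\mathcal C_2)+\omega$. At a matrix of $\mathcal C_2$, consider the interchanges of $\mathcal C_1$ through $(b,y)$, with second row $c$. If $|b\setminus c|\ge2$, replacing $y$ by another column of $b\setminus c$ maps them injectively to interchanges of $\mathcal C_2$. Otherwise $c=b-y+x$ for some $x$. At most $\omega$ such rows have the same $x$, and two with different $x$ carry an interchange of $\mathcal C_2$. The claim follows.

If the first alternative of Lemma 6.1 holds in steps 1 and 3, the width and $\delta(\mathcal Y)$ are $\Omega(\delta)$. Otherwise every matrix of $G$, or of $\mathcal C_1$, has $\Omega(\delta)$ interchanges avoiding any two given columns. In that case restart the three steps from that class, using columns in place of rows. Interchanges avoiding the two pivots stay within their layer, or within $\mathcal Y$. So the width and $\delta(\mathcal Y)$ are again $\Omega(\delta)$.

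The two pivots, say rows $a$ and $b$, are fixed in $\mathcal Y$. They are non-nested, since $y\in b\setminus a$ and $r_a\ge r_b$. An interchange between them gives a second copy of $\mathcal Y$, and the two copies span $K_2\,\square\,\mathcal Y$. Take $Y=\mathcal Y$ unless $\mathcal Y$ is bipartite and $G$ is not.

In that remaining case we peel further. In a bipartite class every move is level, so every fiber is a top fiber. Also, $M$ moves at a matrix use $M$ pairwise different rows of equal sum, and these carry at least $M-1$ inner interchanges. Peeling therefore takes minimum degree $d$ to at least $(d-1)/2$.

Fix $A\in\mathcal Y$ and a triangle of $G$ through $A$, using Lemma 2.1(e). Peel the two lines containing the triangle, if they are not yet fixed, always keeping the fiber of $A$. Then choose an interchange at $A$ in the resulting class, and peel its two rows in the same way. We reach a class $\mathcal Y'$ of minimum degree $\Omega(\delta)$. The triangle and the interchange lie in fixed lines and have disjoint cells. They give six copies of $\mathcal Y'$, spanning $K_2\,\square\,Y$ with $Y=K_3\,\square\,\mathcal Y'$.

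Finally, move the extra copies from the layers into the hub. This does not reduce the width. Each copy lies in a fiber that some thread covers consecutively within one layer. Cut that fiber out and rethread it through the fibers of the next fixed line, using Lemma 2.2. Repeat until the copies themselves have been cut out. Only $O(1)$ lines are involved, so $O(1)$ threads result. $\square$

## 7. Proofs of the main theorems

**Proposition 7.1.** *If $\omega\le\varepsilon\delta$, every admissible ample demand with $f+k\le2\delta$ has a cover.*

*Proof.* Use the layering of Proposition 6.2, and put $\eta=c_0/100$. Call each copy of $K_2$ in the hub a **rung**, and identify the rungs with the vertices of $Y$.

*Clearing.* Apply Lemma 5.4, choosing $W$ and $O$ so that they meet the hub in whole rungs. We obtain a demand in $G-O$ with terminal set $T$. Every vertex outside $O$ has at most $3\eta\delta$ neighbors in $O\cup T$.

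*Reaching the hub.* Run the procedure of Section 3.2, with $B$ as small as allowed. At any time there are $O(\delta)$ live edges, and all but $O(1)$ of them were created by jumps. Call a vertex *saturated* if it is adjacent to at least $\eta\delta$ later ends of live edges. By (5.1), there are $O(1)$ saturated vertices.

We permit a jump from $u$ to $w\notin B$ only if $w$ is adjacent to no saturated vertex other than $u$. At most two system edges meet any vertex, so every vertex stays adjacent to at most $\eta\delta+O(1)$ later ends of live edges. In particular, every vertex outside $O$ has at most $5\eta\delta$ neighbors in $B$.

Suppose that Lemma 3.2 gives a set $E$. If some $u\in E$ has at least $c_0\delta/4$ forward neighbors, a permitted jump exists, since only $5\eta\delta+O(\omega)$ of them are excluded.

Otherwise each $u\in E$ has at least $c_0\delta/2$ neighbors in $L_i\setminus B$. Together with $E$, these neighbors form a set of at most $4|E|$ vertices spanning at least $c_0\delta|E|/4$ edges. That set contains a subgraph of minimum degree at least $c_0\delta/16$. By Lemma 5.1, some $u\in E$ is at distance more than two from $B$ and from every saturated vertex. Any forward edge at $u$ is then a permitted jump.

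Thus all loose ends can be eliminated. Splicing gives a demand in $H-O$ with $O(\delta)$ pairs, which satisfies the color condition if $G$ is bipartite. Call a rung **special** if it lies in $O$ or contains one of the new terminals. Every rung outside $O$ has at most $10\eta\delta\le\delta(Y)/10$ special neighbors in $Y$.

*Planning the paths.* The results of Section 5 apply to $Y$. By Lemma 5.1, we can choose $O(\delta)$ further rungs at distance at least five from the special rungs and from each other. They are used below. Call a non-terminal vertex in a special rung outside $O$ **idle**. We insert each idle vertex between the terminals of some pair. This divides the required paths into $O(\delta)$ *segments* with prescribed ends.

If $G$ is bipartite, make enough of the further rungs special to supply idle vertices of both colors. Since $H-O$ is balanced, there are equally many monochromatic pairs of each color, and equally many idle vertices of each color. Insert one idle vertex of the opposite color into each monochromatic pair. Insert the rest, with alternating colors, into the first pair. Every segment now has ends of opposite colors. For each segment, request a path in $Y$ between the rungs of its ends.

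If $G$ is non-bipartite, insert the idle vertices arbitrarily. For each segment, choose a triangle of $Y$ through its own further rung, using Lemma 2.1(e), and make the three rungs special. Request two paths in $Y$, from the rungs of the ends of the segment to two different rungs of the triangle.

Treat the special rungs that are not ends of requested paths as faults of $Y$. The requests form an ample demand in which each terminal occurs at most four times.

Fix a Hamilton path $\Pi$ of $Y$, which exists by Theorem A. Apply Proposition 5.5, including in $W$ the first rung of every component that remains when the special rungs are deleted from $\Pi$.

*Lifting.* Lift each resulting path to the prism, starting at the prescribed end of its segment and crossing every interior rung. The lifted path has odd length. In the bipartite case it therefore arrives at the required vertex of its last rung. In the non-bipartite case the two lifts of a segment arrive at distinct vertices of its copy of $K_2\,\square\,K_3$. Join them by a Hamilton path of that graph, which is Hamilton-connected.

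The non-special rungs still unused form maximal subpaths of $\Pi$. By the choice of $W$, each such subpath is immediately preceded on $\Pi$ by a crossed rung, and these crossed rungs are distinct. Replace the edge of that rung by a detour that runs out along one side of the unused ladder and back along the other. This completes the cover. $\square$

*Proof of Theorem 1.2.* In all three cases $f+2k\le\delta+1$. Two vertices have only $O(\omega)$ common neighbors, so at most one vertex $z$ of $G-F$ has fewer than $\delta/3$ spare neighbors. If there is none, apply Proposition 7.1.

Otherwise we remove $z$ by fixing a path on at most three vertices. Afterward every remaining vertex has at least $\delta/3-O(1)$ spare neighbors, and Proposition 7.1 applies. Note that $z$ has at least $\delta-f\ge2$ neighbors in $G-F$.

Suppose first that $z$ has a spare neighbor. If $z$ is a terminal, splice the edge to that neighbor. If not, splice the path formed by $z$, that neighbor and any other neighbor in $G-F$.

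Suppose now that all neighbors of $z$ in $G-F$ are terminals. In case 1 there would be at least three, which is impossible.

In case 2 they are the two terminals, and each fault destroys a different edge at $z$. So every faulty vertex has the color of the terminals. As $G$ is balanced, the demand is not admissible.

In case 3 there are at least $2k-1>k$ such neighbors. If $z$ is a terminal, they include its partner. If not, they include both terminals of some pair. Join that pair by an edge or through $z$, and delete this path. The remaining demand is admissible and has $k-1\ge1$ pairs. $\square$

*Proof of Theorem 1.1.* If $\omega\le\varepsilon\delta$, use Theorem 1.2. Otherwise $f+k\le c\delta<(c/\varepsilon)\omega$, and Proposition 4.1 applies for $c\le c_1\varepsilon$. $\blacksquare$

## 8. Concluding remarks

Case 3 of Theorem 1.2 needs some hypothesis on $G$. In the interchange graph $K_t\,\square\,K_2$, where $\delta=t$, delete all but three of the edges between the two cliques. Choose two pairs, each with one terminal in either clique. Place them so that each of two surviving edges joins terminals of different pairs. Both paths then need the third edge, although $f+2k=\delta+1$.

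We know of no such obstruction for $k=1$, and it is natural to ask whether every non-bipartite interchange graph stays Hamilton-connected after any $\delta-3$ deletions. We have not proved this when $\omega>\varepsilon\delta$, a range that includes all classes of small degree. There Theorem 1.1 determines the number of tolerable faults only up to a constant factor. We have made no attempt to optimize $c$ or $\varepsilon$.

One may also ask for the same results in the realization graphs of [2]. Lemma 3.1 relies on the matroid structure of the patterns, which fails in that setting.
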